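\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbf R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Blow up in the hyperbolic Boussinesq system]{Blow up in the hyperbolic Boussinesq system: sharp criterion, sharp rate, and the true buoyancy term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hyperbolic Boussinesq system of Kiselev and Tan is an incompressible two dimensional model of the Hou-Luo scenario. Its Biot-Savart law is simplified, and its buoyancy term is $\rho/x_1$ instead of $\partial_{x_1}\rho$. We remove the second simplification. With the true buoyancy term, we prove finite time blow up for explicit smooth compactly supported data at rest, and for all nearby data. For the original model with non-negative data, we show that blow up happens if and only if the density does not vanish identically on the boundary. In both cases the singularity is a single point, the vorticity grows like $(T-t)^{-1}$, and the final profile has size $|x|^{-1/2}$. For both forcing terms, we also construct asymptotically self-similar blow up with any prescribed smooth, compactly supported, non-negative and nonzero boundary density.
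\end{abstract}

\maketitle

\section{Introduction}

The simulations of Luo and Hou \cite{LH} show a singularity of the axi-symmetric 3D Euler equation forming at hyperbolic points on the wall of a cylinder. Close to the wall, the flow is described by the 2D Boussinesq system
\[
\partial_t\omega+u\cdot\nabla\omega=\partial_{x_1}\rho,\qquad \partial_t\rho+u\cdot\nabla\rho=0,\qquad u=\nabla^\perp(-\Delta)^{-1}\omega
\]
in a half plane, with $\omega$ odd and $\rho$ even in $x_1$. Blow up for this system has been established in sectors \cite{EJ}, for $C^{1,\alpha}$ velocity \cite{CH1}, and, with computer assistance, for smooth data near an approximate self-similar profile \cite{CH2}. The introduction of \cite{CHL} describes more recent developments. A parallel line of work studies models in which the mechanism can be followed by hand for large classes of data; see \cite{CKY,CHKLSY,HR,KY} in one dimension and \cite{HORY,KT} in two.

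Motivated by the velocity formula of Kiselev and \v Sver\'ak \cite{KS}, Kiselev and Tan \cite{KT} introduced the following system in the quadrant $D=\{x_1,x_2\ge0\}$:
\begin{gather}
\partial_t\omega+u\cdot\nabla\omega=\mathcal F,\qquad \partial_t\rho+u\cdot\nabla\rho=0,\label{sys}\\
u=(-x_1,x_2)\,\Omega(x_1x_2,t),\qquad \Omega(\eta,t)=\int_{\tilde x_1\tilde x_2\ge\eta}\frac{\omega(\tilde x,t)}{|\tilde x|^2}\,d\tilde x.\label{bs}
\end{gather}
The velocity is incompressible. They take $\mathcal F=\rho/x_1$, which we call the \emph{simplified forcing}. We call $\mathcal F=\partial_{x_1}\rho$ the \emph{true forcing}. Their main theorem says that, with the simplified forcing, some smooth solutions blow up. The proof treats $\omega_0=0$ and $\rho_0\ge0$ with $\rho_0(\cdot,0)\not\equiv0$. It argues by contradiction and gives no rate or profile. The true forcing creates vorticity of both signs, and \cite{KT} lists this as one of three obstacles on the way to the Boussinesq system. The same difficulty is stressed in \cite{HORY}.

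Our aim is to make the theorem of \cite{KT} sharp, and to prove blow up with the true forcing. As in \cite{KT}, $K_n$ is the class of $C^n(D)$ functions with compact support in $D\cap\{x_1>0\}$. We take data $(\omega_0,\rho_0)$ in $K_n\times K_n$ for the simplified forcing and in $K_n\times K_{n+1}$ for the true one, with $n\ge1$. Let $T$ be the maximal time of existence, $\tau=T-t$, and $\delta(t)$ the distance from the support of the solution to the $x_2$ axis. We write $f\asymp g$ if $f/g$ lies between two positive constants.

We say that a solution \emph{blows up at the self-similar rate} if $T<\infty$ and the following hold.
\begin{enumerate}
\item[(i)] For $t$ close to $T$,
\[
\|\omega(\cdot,t)\|_{L^\infty}\asymp\Omega(0,t)\asymp\tau^{-1},\qquad \int_0^t\Omega(0,t')\,dt'=2\log\frac1\tau+O(1),\qquad\delta(t)\asymp\tau^2.
\]
\item[(ii)] $|\omega(x,t)|\le C(|x|+\tau^2)^{-1/2}$ for all $x\in D$ and $t<T$.
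\item[(iii)] As $t\to T$, the solution converges in $C^n_{loc}(D\setminus\{0\})$. The limit is supported in a sector $C^{-1}x_1\le x_2\le Cx_1$, and $\sup_{x_1x_2=\eta}\omega(x,T)\asymp\eta^{-1/4}$ for small $\eta>0$.
\end{enumerate}
By (iii), the exponent in (ii) is optimal.

\begin{theorem}\label{thA}
Consider the simplified forcing, and let $\omega_0,\rho_0\ge0$. If $\rho_0(\cdot,0)\equiv0$, the solution is globally regular. Otherwise it blows up at the self-similar rate.
\end{theorem}

For the true forcing, let $R\in C^\infty[0,\infty)$ satisfy $R(0)=R'(0)=0$, $R''(0)>0$, $R'>0$ on $(0,\infty)$, and
\begin{equation}\label{Rcond}
-\frac25\le\frac{aR''(a)}{R'(a)}\le1\quad(a>0),\qquad R'(a)=O(a^{-2b})\quad(a\to\infty)
\end{equation}
for some $b\in(0,1/4]$. An example is $R(a)=(1+a^2)^{1/3}-1$. Fix a smooth non-increasing function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and cut $R$ off as follows:
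\begin{equation}\label{data}
\rho_\lambda(x)=\chi(x_1/\lambda)\,\chi(x_2/\lambda^2)\int_0^{x_1}(1-\chi(\lambda a))R'(a)\,da .
\end{equation}
This function belongs to $K_n$ for all $n$.

\begin{theorem}\label{thB}
Consider the true forcing. For all sufficiently large $\lambda$, the solution with data $(0,\rho_\lambda)$ blows up at the self-similar rate. The blow up is stable: for every compact $\Sigma\subset D\cap\{x_1>0\}$ there is $\mu_0>0$ such that the same conclusion holds whenever $\omega_0$ and $\rho_0-\rho_\lambda$ are supported in $\Sigma$ and
$\|\omega_0\|_{L^\infty}+\|\rho_0-\rho_\lambda\|_{C^1}\le\mu_0$.
\end{theorem}

No sign condition is imposed on the perturbation. If we may choose the initial vorticity and the density in the interior, then the shape of the boundary density does not matter, and exact asymptotics are available.

\begin{theorem}\label{thC}
Consider either forcing, and let $R\in C_c^\infty(0,\infty)$ be any non-negative function with $R\not\equiv0$. There is a smooth solution $\big(\tau^{-1}\bar\omega(x/\tau^2),\,\bar\rho(x/\tau^2)\big)$ of \eqref{sys}, \eqref{bs}, with $\bar\omega\not\equiv0$ and $|\bar\omega(X)|\le C(1+|X|)^{-1/2}$, which has the following property. For every $n\ge1$ there are data in $K_n\times K_{n+1}$, with $\rho_0\ge0$ and $\rho_0(\cdot,0)=R$, such that $T<\infty$ and, as $t\to T$,
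\[
\big(\tau\omega(\tau^2X,t),\,\rho(\tau^2X,t)\big)\to(\bar\omega,\bar\rho)\ \text{ in }C^n_{loc}(D),\qquad \tau\,\Omega(0,t)\to2.
\]
For the simplified forcing, the data can be taken non-negative and $C^\infty$, with the solution exactly self-similar in a fixed neighborhood of the origin.
\end{theorem}

The closest earlier work on the profile is that of Hoang, Orcan-Ekmekci, Radosz and Yang \cite{HORY}. They use the simplified forcing and a different, compressible, velocity. For suitably prepared data they trap the boundary vorticity, on an expanding interval, between multiples of $x_1^{-p_0}$ and $x_1^{-p_1}$ with $p_0<1/2<p_1$. The special role of the exponent $1/2$ was noticed in a 1D model by Hoang and Radosz \cite{HR}. The models of \cite{CKY,CHKLSY} keep the derivative of the density, but in one dimension transport preserves its sign automatically. We know of no earlier blow up result for \eqref{sys}, \eqref{bs} with the true forcing.

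Two natural statements are not proved here. We do not know whether the criterion of Theorem~\ref{thA} holds for the true forcing, or whether every singular solution in Theorems~\ref{thA} and \ref{thB} converges to a self-similar profile. Our results concern the law \eqref{bs} only, and not the Biot-Savart law of the Boussinesq system.

Section~\ref{prel} sets up Lagrangian variables. Section~\ref{front} derives blow up and its rate from a few properties of a moving front. These variables, and the idea of tracking a front, come from \cite{KT}. Sections~\ref{simp}, \ref{true} and \ref{self} prove Theorems~\ref{thA}, \ref{thB} and \ref{thC}, respectively. The main new ingredient is Lemma~\ref{osc}, which shows that the level lines of the density cannot overturn before the singularity forms.

\section{Preliminaries}\label{prel}

Write $\eta=x_1x_2$ and let $\Phi(\eta,t)$ satisfy $\Phi_t=2\Omega$. Except in Section~\ref{self}, we normalize $\Phi(\cdot,0)=0$. Set
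\[
y=-\log\eta,\qquad E=e^{\Phi/2},\qquad H=\Phi-y,\qquad Q=\Phi_y=-\eta\Phi_\eta .
\]
We regard these as functions of $y$ or of $\eta$, as convenient. The subscript $\infty$ denotes the value at $y=\infty$, that is, on the boundary. Both $\eta$ and $a=x_1E$ are constant along trajectories, and
\begin{equation}\label{pos}
x_1=a/E,\qquad x_2/x_1=e^H/a^2 .
\end{equation}
Thus $\rho=r(a,\eta)$ and $\omega=w(a,\eta,t)$. Since $dx=a^{-1}da\,d\eta$ and $|x|^2=2\eta\cosh(H-2\log a)$, the law \eqref{bs} becomes
\begin{equation}\label{Phi}
\Phi_t=\int_{-\infty}^yQ_t\,dy',\qquad Q_t=\cS[w](H),\qquad \cS[f](h):=\int_0^\infty\frac{f(a)}{\cosh(h-2\log a)}\frac{da}a .
\end{equation}
Since $\partial_{x_1}a=E(1-Q/2)$, the vorticity equation becomes
\begin{equation}\label{w}
w_t=\frac{Er}a\quad\text{(simplified)},\qquad w_t=E\Big[\Big(1-\frac Q2\Big)r_a+\frac{\eta r_\eta}a\Big]\quad\text{(true)}.
\end{equation}
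We will use the identity $\cS[f]'=\frac12\cS[af']$ and the formula
\begin{equation}\label{ker}
\frac1{\cosh(h-2\log a)}=\frac{2a^2e^h}{a^4+e^{2h}} .
\end{equation}
For $a$ in a compact subset of $(0,\infty)$, this kernel is comparable to $e^{-|h|}$, and it is asymptotic to $2a^{-2}e^h$ as $h\to-\infty$.

\begin{lemma}\label{lwp}
For either forcing there is a unique maximal solution. If $T<\infty$, $\eta_0\ge0$, and $\Phi$ is bounded on $\{\eta\ge\eta_0\}\times[0,T)$, then $(\Phi,w)$ converges in $C^{n+1}\times C^n$ on $\{\eta\ge\eta_0\}$ as $t\to T$. In particular, if $T<\infty$ then $\Phi$ is unbounded.
\end{lemma}

\begin{proof}
The functions $r,w$ are supported in a fixed rectangle $[a_-,a_+]\times[0,\eta_+]$ with $a_->0$. By \eqref{Phi} and \eqref{ker},
\[
\Phi_t(\eta,t)=\int_\eta^{\eta_+}\int_{a_-}^{a_+}\frac{2aE^2w}{a^4+\eta'^2E^4}\,da\,d\eta' .
\]
Together with \eqref{w}, this is an ODE for $(\Phi,w)\in C^{n+1}\times C^n$ whose right hand side is Lipschitz on bounded sets. Picard's theorem gives the maximal solution. Where $\Phi$ is bounded, the pair $(\Phi_\eta,w)$ solves, for each $\eta$, an inhomogeneous linear system with bounded coefficients. Hence it is bounded. Its derivatives of order $k\le n$ solve linear systems whose coefficients and sources are controlled by derivatives of lower order. By induction they are bounded, and so are their time derivatives. This proves convergence. If $\eta_0=0$, the solution can then be continued past $T$.
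\end{proof}

The same ODE makes sense for $n=0$. So for the true forcing, $(\Phi,w)\in C^1\times C^0$ depends continuously on $(\omega_0,\rho_0)\in C^0\times C^1$, for data supported in a fixed compact subset of $D\cap\{x_1>0\}$. Note also that the equations on $\{\eta\ge\eta_0\}$ form a closed system.

\section{The front and the rate of blow up}\label{front}

In this section the forcing may be of either type. Fix $s\in[0,1]$ and numbers $y_0<B$, and put
\[
I(y,t)=s+\int_0^tE(y,t')\,dt',\qquad F(t)=\min\{y\ge y_0:\ H(y,t)=-B\}.
\]
If $\Phi(y_0,t)\ge0$, then $H(y_0,t)>-B$, while $H\to-\infty$ as $y\to\infty$. The front $F(t)$ is then well defined. Since $H_y=Q-1$, it satisfies $Q(F(t),t)\le1$.

\begin{proposition}\label{rate}
Let $0<T_1\le T$, $A\ge1$ and $0<b\le1/4$. Suppose that for $0\le t<T_1$:
\begin{enumerate}
\item[(P1)] $\Phi_t(y_0,t)\ge0$;
\item[(P2)] for $y\ge y_0$ we have $0\le Q_t\le Ae^{-b|H|}(1+I)$, and $Q_t\ge I/A$ where $|H+B|\le1$;
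\item[(P3)] $Q(y,t)\le2e^{-(y-F(t))/20}$ for $y\ge F(t)$.
\end{enumerate}
Then there is $C_0$, depending only on $A$ and $b$, such that $T_1\le C_0$ and
\begin{equation}\label{apriori}
I\le C_0E^{1/2},\qquad\Phi(y,t)\le\Phi(y_0,t)+\max(y,0)+C_0\qquad(y\ge y_0,\ t<T_1).
\end{equation}
Suppose in addition that $T_1=T$ and that
\begin{enumerate}
\item[(P4)] $\Phi_t$ is bounded for $y\le y_0$, $|w|\le C(1+I)$ everywhere, and $\sup_aw\ge cI$ for $y\ge y_0$, with $c>0$.
\end{enumerate}
Then the solution blows up at the self-similar rate.
\end{proposition}

\begin{proof}
1. A Riccati inequality. For $y\ge y_0$, the function $\Phi$ is non-negative and non-decreasing in both variables, and $Q$ is non-decreasing in $t$. So for $t'\le t$, (P3) gives
\begin{equation}\label{forty}
0\le\Phi_\infty(t')-\Phi(F(t),t')\le\int_{F(t)}^\infty Q(y,t)\,dy\le40,\qquad I(F(t),t)\ge e^{-20}I_\infty(t).
\end{equation}
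On $[F,F+1]$ we have $|H_y|\le1$, hence $|H+B|\le1$. Therefore
\begin{equation}\label{low}
\Phi_\infty'\ge\int_F^{F+1}Q_t\,dy\ge e^{-20}A^{-1}I_\infty .
\end{equation}
As $E_\infty=I_\infty'$, we get $E_\infty'=\frac12\Phi_\infty'I_\infty'\ge c(I_\infty^2)'$ with $0<c\le1/2$. Integrating, we find $I_\infty'\ge c(1+I_\infty^2)$. Thus $T_1\le C$ and $I_\infty\le C/\tau$, where in this proof $\tau=T_1-t$. Also $\frac\tau2E_\infty(t)\le I_\infty(t+\frac\tau2)$, so
\begin{equation}\label{up}
\Phi_\infty\le4\log(1/\tau)+C .
\end{equation}

2. Proof of \eqref{apriori}. Let $d=E(y,t)^{-1/2}\le1$. If $t\ge d$, then $I(y,t)\le I_\infty(t-d)+dE\le C/d$. If $t<d$, then $I\le1+dE\le2/d$. This is the first bound. Insert it into (P2). Since $b\le1/4$ and $\Phi\le\Phi_\infty$,
\[
Q_t\le Ce^{-b|\Phi-y|}e^{\Phi/4}\le Ce^{\Phi_\infty/4}e^{-b|y-\Phi_\infty|}.
\]
Integrating in $y$ and using \eqref{up}, we obtain
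\begin{equation}\label{speed}
\Phi_t(y,t)-\Phi_t(y_0,t)\le Ce^{\Phi_\infty/4}\min\big(1,e^{b(y-\Phi_\infty)}\big)\le Ce^{by}\tau^{4b-1}.
\end{equation}
While $\tau\ge e^{-y/4}$, we have $\Phi\le y+C$ by \eqref{up}. The integral of the right hand side of \eqref{speed} over $0<\tau\le e^{-y/4}$ is at most $C$. This gives the second bound. All constants so far depend only on $A$ and $b$.

3. The rate. Now let $T_1=T$ and assume (P4). By Lemma~\ref{lwp}, $\Phi_\infty\to\infty$ as $t\to T$. By \eqref{speed}, $\Phi_\infty'\le Ce^{\Phi_\infty/4}$, and so $e^{-\Phi_\infty/4}\le C\tau$. Together with \eqref{forty}--\eqref{up}, this shows that for $t$ close to $T$
\[
\Phi_\infty=4\log\frac1\tau+O(1),\qquad F=4\log\frac1\tau+O(1),\qquad I_\infty\asymp\Phi'_\infty\asymp\frac1\tau .
\]
Property (i) follows from (P4) and \eqref{pos}.

By \eqref{apriori}, $H$ is bounded above on the support of the solution, so $|x|\le C/E$ there by \eqref{pos}. Hence $|\omega|\le CE^{1/2}\le C\min(|x|^{-1/2},\tau^{-1})$, which is (ii).

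Since $F\to\infty$, for each $y\ge y_0$ we have $-B\le H(y,t)\le C$ once $t$ is close to $T$. For small $\eta_0>0$, the part of the support with $\eta\le\eta_0$ therefore eventually lies in $|x|\le C/E(\eta_0,t)\le C\eta_0^{1/2}$. On $\{\eta\ge\eta_0\}$ the solution converges by Lemma~\ref{lwp}. This proves convergence away from the origin, and \eqref{pos} gives the sector. Finally, $I(y,T)\le Ce^{y/4}$ for large $y$ by \eqref{apriori}. If $\tau$ is a large fixed multiple of $e^{-y/4}$, then $F(t)\le y$, and \eqref{forty} gives $I(y,T)\ge ce^{y/4}$. With (P4), this proves (iii).
\end{proof}

We will check (P3) by comparing $Q$ with an auxiliary function.

\begin{lemma}\label{tail}
Assume {\rm(P1)} and fix $t$. Let $q\ge0$ be a $C^1$ function on $[F,\infty)$. Suppose that wherever $H\le-B+1$ we have $|Q-q|\le q/200$, and that $q_y\le-q/20$ wherever $H\le-B+1$ and $q\le1.01$. Then {\rm(P3)} holds at time $t$.
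\end{lemma}

\begin{proof}
Since $Q(F)\le1$, we have $q(F)<1.01$. So on the maximal interval starting at $F$ on which $H\le-B+1$, we have $Q\le1.02\,e^{-(y-F)/20}$. There $H_y\le0.02$, and $H_y<0$ if $y\ge F+1$. Thus $H\le-B+0.02$ on this interval, which must then be all of $[F,\infty)$.
\end{proof}

\section{The simplified forcing}\label{simp}

\begin{proof}[Proof of Theorem~\ref{thA}]
Take $s=0$. Then $w=w|_{t=0}+rI/a\ge0$. Hence $Q_t\ge0$, $\Phi_t\ge0$, and $I\le tE=te^{(H+y)/2}$. Also $Q_t=0$ for $y$ below some $y_-$, and
\begin{equation}\label{Qs}
Q_t\le Ce^{-|H|}\big(1+I\sup_ar\big)\le Ce^{-|H|}+Cte^{y/2}\sup_ar .
\end{equation}

Suppose $\rho_0(\cdot,0)\equiv0$. Then $r\le Ce^{-y}$. Since $H\le\Phi_\infty-y$, integration of \eqref{Qs} over $y\ge y_-$ gives $\Phi_\infty'\le C(1+t+\Phi_\infty)$. By Lemma~\ref{lwp}, the solution is global.

Suppose $\rho_0(\cdot,0)\not\equiv0$. Restarting at a small positive time, we may assume that $\omega_0(\cdot,0)\not\equiv0$ as well. Then
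\[
c_0=2\int_0^\infty\omega_0(a,0)a^{-3}\,da>0,\qquad c_1=2\int_0^\infty\rho_0(a,0)a^{-4}\,da>0 .
\]
Put $q=\int_0^te^H(c_0+c_1I)\,dt'$. By \eqref{ker} and continuity of the data, we can choose $y_0$ and then $B>y_0$ so large that $|Q_t-q_t|\le q_t/200$ whenever $y\ge y_0$ and $H\le-B+1$. We may also assume that $\int r\,da\ge c>0$ for $y\ge y_0$. Then (P1) and (P2) hold with $T_1=T$ and $b=1/4$.

If $y\ge y_0$ and $H(y,t)\le-B+1$, the same is true at all earlier times, so $|Q-q|\le q/200$ on $[0,t]$. Moreover $I_y=\frac12\int_0^tQE\,dt'\le\frac12QI$. Therefore
\[
q_y=\int_0^te^H\big[(Q-1)(c_0+c_1I)+c_1I_y\big]dt'\le\int_0^t\Big(\frac32Q-1\Big)q_t\,dt'\le\frac45q^2-q .
\]
Lemma~\ref{tail} gives (P3), and so $T<\infty$ by Proposition~\ref{rate}. Now (P4) follows from \eqref{Qs} and the formula for $w$, and the second part of the proposition applies.
\end{proof}

\section{Finite time blow up with the true forcing}\label{true}

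Where $r$ does not depend on $\eta$, equations \eqref{Phi} and \eqref{w} describe an oscillator on each hyperbola. Its forcing changes sign when $Q$ passes $2$, that is, when the level lines of $\rho$ overturn. We will show that, up to a small error, $Q$ can cross a certain level below $2$ only by increasing in $y$. Since $Q=0$ on the boundary, a regular solution cannot reach that level.

Let $B'>B$, and let $G>0$ be a smooth function on $\R$ such that $\gamma=G'/G$ satisfies
\begin{equation}\label{gamma}
\tfrac12\le\gamma\le1\ \text{ on }(-\infty,-B+1],\qquad-\tfrac15\le\gamma\le\tfrac12\ \text{ on }[-B',\infty).
\end{equation}
Given a solution and $s>0$, define $q(y,t)$ and $J(y,t)$ by the linear system
\begin{equation}\label{qJ}
q_t=G(H)J,\qquad J_t=(1-q/2)E,\qquad q|_{t=0}=0,\quad J|_{t=0}=s,
\end{equation}
and put $k=E/G(H)$.

\begin{lemma}\label{osc}
There are absolute constants $q_1\in(\frac32,2)$ and $\eps\in(0,\frac1{200})$, with $(1+\eps)q_1<2$, such that the following holds. Fix $(y,t)$, and suppose that $H_t\ge0$, $q\le q_1$ and $|Q-q|\le\eps q$ on $\{y\}\times[0,t]$.
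\begin{enumerate}
\item[(a)] If $H\le-B+1$ and $q\le1.01$ at $(y,t)$, then $q_y\le-q/20$ there.
\item[(b)] Suppose that $J^2\le\eps k$ at time $0$ and at all times in $[0,t]$ when $H\le-B'$. If $q(y,t)=q_1$, then $q_y(y,t)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All constants in this proof are absolute and independent of $q_1$.

1. A Wronskian identity. Both $J$ and $q$ increase strictly in time, and we use $q$ as the independent variable. By \eqref{qJ} and $E=e^{(H+y)/2}$,
\begin{equation}\label{Jk}
d(J^2)=(2-q)k\,dq,\qquad(\log k)_t=(\tfrac12-\gamma)H_t,
\end{equation}
where $\gamma=\gamma(H)$. The functions $Z=q_y$ and $Y=J_y$ vanish at time $0$. Differentiating \eqref{qJ} in $y$, we get
\[
dZ=\Big[\gamma(Q-1)+\frac YJ\Big]dq,\qquad dY=\Big[\frac Q2-\frac Z{2-q}\Big]dJ .
\]
As in Sturm theory, consider the Wronskian $W=JZ+(2-q)Y$. It satisfies
\[
dW=\gamma(Q-1)J\,dq+\tfrac12Q(2-q)\,dJ .
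\]
Replace $Q$ by $q+O(\eps q)$ and integrate the last term by parts. This gives
\begin{equation}\label{W}
W(q)=\int_0^q(1+\gamma)(p-1)J(p)\,dp+\frac12q(2-q)J(q)+O(\eps J(q)).
\end{equation}
The equation for $Z$ can be written as
\begin{equation}\label{Z}
\frac d{dq}\,\frac Z{2-q}=\frac{\gamma(Q-1)}{2-q}+\frac{W/J}{(2-q)^2}.
\end{equation}

2. Proof of (a). Here $\gamma\ge1/2$ on $[0,t]$. By \eqref{Jk}, $k$ is non-increasing and $J^2$ is concave in $q$. Hence $J(p)\ge\sqrt{p/q}\,J(q)$ for $p\le q$. For $q\le1$, \eqref{W} yields
\[
\frac WJ\le-\frac32\Big(\frac23q-\frac25q^2\Big)+q-\frac{q^2}2+C\eps=\frac{q^2}{10}+C\eps .
\]
The right hand side of \eqref{Z} is then at most $-\frac14(1-q)+\frac1{10}q^2+C\eps$, and so
\[
\frac Z{2-q}\le-\frac q4+\frac{q^2}8+\frac{q^3}{30}+C\eps q\le-\Big(\frac{11}{120}-C\eps\Big)q\qquad(q\le1).
\]
For $1\le q\le1.01$ and small $\eps$, the right hand side of \eqref{Z} is at most $1$ by \eqref{W}. Thus $Z/(2-q)\le-0.08$ in this range. Both bounds imply $Z\le-q/20$.

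3. Proof of (b). Let $t_*$ be the last time in $[0,t]$ with $H\le-B'$, or $0$ if there is none. A star denotes the value at $t_*$. Before $t_*$ we have $k\ge k_*$, so $\eps k_*\ge J_*^2\ge k_*q_*$ by \eqref{Jk}. Thus $q_*\le\eps$. After $t_*$ we have $-1/5\le\gamma\le1/2$, and $k$ is non-decreasing.

Let $\tilde k=k_*$ for $q\le q_*$ and $\tilde k=k$ for $q\ge q_*$. Define $\tilde J\ge0$ by $\tilde J(q)^2=\int_0^q(2-p)\tilde k\,dp$. Then $0\le J^2-\tilde J^2\le J_*^2\le\eps\tilde J(1)^2$, and hence $0\le J-\tilde J\le\sqrt\eps J(1)$. Since $\tilde k$ is non-decreasing, so is $\tilde J(p)/\sqrt{p(4-p)}$. For $q\ge1$, the integral in \eqref{W} is therefore at least
\[
\frac{\tilde J(1)}{\sqrt3}\Big[\frac45\int_1^q(p-1)\sqrt{p(4-p)}\,dp-\frac32\int_0^1(1-p)\sqrt{p(4-p)}\,dp\Big]-C\sqrt\eps J(q).
\]
At $q=2$ the two integrals equal
\[
\frac{3\sqrt3}2+\frac\pi3-\frac83>0.97\qquad\text{and}\qquad\frac{3\sqrt3}2-\frac{2\pi}3<0.51 .
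\]
So the bracket is positive for $q\ge q_0$, with an absolute $q_0\in(1,2)$. For such $q$ we get $W/J\ge\frac12q(2-q)-C\sqrt\eps$. Since $\gamma(q-1)+q/2\ge1/2$, the right hand side of \eqref{Z} is at least
\[
\frac1{2(2-q)}-\frac{C\sqrt\eps}{(2-q)^2}.
\]
On $[0,q_0]$ it is bounded by an absolute constant, by \eqref{W}. Hence, if $q_1>q_0$,
\[
\frac{Z(q_1)}{2-q_1}\ge\frac12\log\frac1{2-q_1}-C-\frac{C\sqrt\eps}{2-q_1}.
\]
This is positive if we first take $q_1$ close to $2$ and then $\eps$ small.
\end{proof}

Next we find the function $G$ that corresponds to the data \eqref{data}. Let $G_1=\cS[R']$ and $f_\lambda(a)=(1-\chi(\lambda a))R'(a)$. By \eqref{Rcond}, we have $R'(a)\le R''(0)a$, $R'(a)\le C\min(a^{2b},a^{-2b})$ and $R(a)\le\frac53aR'(a)$. Also, $\cS[a^\beta]$ is a constant multiple of $e^{\beta h/2}$ for $|\beta|<2$. Hence, uniformly in $\lambda\ge2$,
\begin{equation}\label{G1}
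ce^{-|h|}\le\cS[f_\lambda](h)\le G_1(h)\le Ce^{-b|h|},\qquad|\partial_{x_1}\rho_\lambda|+\frac{x_2}{x_1}|\partial_{x_2}\rho_\lambda|\le CR'(x_1).
\end{equation}

\begin{lemma}\label{kernel}
For every $\eps_1>0$ there is $B>0$ with the following property. For all large $\lambda$, there is a smooth $G>0$ satisfying \eqref{gamma} with $B'=\log\lambda$, and $|\cS[f_\lambda]-G|\le\eps_1G$ on $\R$.
\end{lemma}

\begin{proof}
Let $G_2=R''(0)\cS[a(1-\chi(\lambda a))]$ and $G_3=R''(0)\cS[a]$, and write $\gamma_i=G_i'/G_i$. The identity $\cS[f]'=\frac12\cS[af']$ gives $-\frac15\le\gamma_1\le\frac12$, $\gamma_2\ge\frac12$ and $\gamma_3=\frac12$. Differentiating the kernel gives $\gamma_2\le1$. By dominated convergence, $G_1/G_3\to1$ as $h\to-\infty$. The ratio $G_2/G_3$ is a function of $h+2\log\lambda$ which tends to $1$ at $+\infty$.

Take smooth cutoffs $0\le\chi_\pm\le1$ such that $\chi_+=0$ for $h\le-B+1$, $\chi_+=1$ for $h\ge-B+2$, $\chi_-=1$ for $h\le-B'-1$, and $\chi_-=0$ for $h\ge-B'$. Define $G$ by
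\[
G=G_3\ \text{ on }[-B',-B+1],\qquad\gamma=\tfrac12+\chi_+(\gamma_1-\tfrac12)+\chi_-(\gamma_2-\tfrac12).
\]
Then \eqref{gamma} holds. As $\gamma_1-\frac12$ and $\gamma_2-\frac12$ have fixed signs,
\[
\Big|\log\frac G{G_1}\Big|\le\Big|\log\frac{G_1}{G_3}(-B+2)\Big|\ \ (h\ge-B'),\qquad
\Big|\log\frac G{G_2}\Big|\le\Big|\log\frac{G_2}{G_3}(-B'-1)\Big|\ \ (h\le-B').
\]
These bounds are small when $B$ and $\lambda$ are large.

It remains to compare $\cS[f_\lambda]$ with $G_1$ and $G_2$, using \eqref{ker}. For $h\ge-B'$ we have $0\le G_1-\cS[f_\lambda]\le C\lambda^{-3}e^{-h}\le C\lambda^{-1}G_1$. For $h\le-B'$, integration over $a\ge\lambda^{-1/2}$ shows that $G_2\ge c\lambda^{1/2}e^h$. The range $a\ge\lambda^{-1/4}$ contributes at most $C\lambda^{1/4}e^h$ to each of $G_2$ and $\cS[f_\lambda]$. In the remaining range, $R'(a)=R''(0)a(1+O(\lambda^{-1/4}))$. So $\cS[f_\lambda]=G_2(1+O(\lambda^{-1/4}))$ for $h\le-B'$.
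\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
1. Set up. Take $q_1,\eps$ from Lemma~\ref{osc}, and let $\nu=1-q_1/2$ and $\eps_1=\frac14\eps\nu e^{-2/\nu}$. Take $B$ and $G$ from Lemma~\ref{kernel}. By \eqref{G1}, there is $A\ge1$, independent of $\lambda$, such that
\begin{equation}\label{A}
2G(h)\le Ae^{-b|h|}\ \text{ on }\R,\qquad\nu G(h)\ge2/A\ \text{ for }|h+B|\le1.
\end{equation}
Let $C_0=C_0(A,b)$. We will choose $y_0<0$ with $|y_0|$ large, then $\lambda\ge e^{|y_0|}$ large, and then $\mu\in(0,1)$ small.

At a small time $s$, the solution with data $(0,\rho_\lambda)$ equals $(s\partial_{x_1}\rho_\lambda+O(s^2),\rho_\lambda+O(s))$ in $C^0\times C^1$. Given $\mu$, we choose $s\in(0,\mu]$ and then $\mu_0$ small, and restart at time $s$. By continuous dependence, it is enough to treat data such that
\[
\|\omega_0-s\partial_{x_1}\rho_\lambda\|_{L^\infty}\le\mu s,\qquad\|\rho_0-\rho_\lambda\|_{C^1}\le\mu,
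\]
supported in a compact subset of $D\cap\{x_1>0\}$ that depends only on $\lambda$ and $\Sigma$. We use this $s$ in the definitions of $I$ and $J$, and put $\hat J=s+\int_0^t(1-Q/2)E\,dt'$. Since $r=\rho_0(a,\eta/a)$, equation \eqref{w} shows that, as long as $|Q|\le2$,
\begin{equation}\label{wform}
w=\hat J\,\partial_{x_1}\rho_\lambda+(I-\hat J)\frac\eta{a^2}\,\partial_{x_2}\rho_\lambda+e,\qquad|e|\le C_{\lambda,\Sigma}\,\mu I .
\end{equation}
Here the derivatives are evaluated at $(a,\eta/a)$, and $e$ is supported in a fixed compact subset of $\{a>0\}$. For $\eta\le\lambda$ the cutoff in $x_2$ is inactive. Then the middle term vanishes, and the first equals $\hat J\,\partial_{x_1}\rho_\lambda(a,0)$.

Let $T_1\le T$ be maximal such that on $[0,T_1)$
\begin{equation}\label{boot}
\begin{aligned}
&|\Phi|\le1,\quad|Q|\le1&&\text{for }y\le y_0,\\
&|Q|\le2,\quad q\le q_1,\quad H\le M:=|y_0|+C_0+2&&\text{for }y\ge y_0 .
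\end{aligned}
\end{equation}
For $t<T$, the functions $Q$, $q$ and $e^H$ are continuous in $(\eta,t)$ up to $\eta=0$, where they vanish. Also $\Phi=0$ for large $\eta$. So if all inequalities in \eqref{boot} are strict at some time, they persist a little longer. In particular $T_1>0$.

2. The region $y\le y_0$. Here $\hat J\asymp I\asymp s+t$, and the kernel in \eqref{Phi} is comparable to $1/\cosh(y+2\log a)$. If $\mu$ is small, \eqref{G1} and \eqref{wform} give $|w|\le C(s+t)R'(a)$. They also give $w\ge c(s+t)R'(a)$ on the set $\{2/\lambda\le a\le\lambda,\ \eta\le\lambda\}$. The constants do not depend on $y_0,\lambda,\mu$. The measure
\[
\frac{R'(a)}{\cosh(y+2\log a)}\frac{da}a\,dy\quad\text{on }\{y\le y_0\}
\]
is finite by \eqref{G1}, and the above sets exhaust its domain as $\lambda\to\infty$. So (P1) holds if $\lambda$ is large, depending on $y_0$. Moreover,
\begin{equation}\label{outer}
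|Q_t|+|\Phi_t|\le C(s+t)e^{-b|y_0|}\qquad(y\le y_0).
\end{equation}
We fix $y_0$ so that $C(1+C_0)^2e^{-b|y_0|}\le1/2$, with $C$ from \eqref{outer}.

3. The region $y\ge y_0$. The functions $\partial_{x_1}\rho_\lambda(a,0)$ and $f_\lambda(a)$ differ only for $a\ge\lambda$. By \eqref{ker} and \eqref{G1}, their images under $\cS$ differ by at most $C\lambda^{-2}e^h$. For $h\le M$ and large $\lambda$, this is less than $\frac12\eps_1G(h)$. For small $\mu$ we also have $|\cS[e]|\le\eps_1GI$. Since $|\hat J|\le2I$, Lemma~\ref{kernel} and \eqref{wform} give
\[
|Q_t-G(H)\hat J|\le4\eps_1G(H)I .
\]
Let $\Delta=\int_0^t|Q_t-q_t|\,dt'$. Then $|\hat J-J|\le\Delta I/2$. Also $\nu I\le J\le I$, because $0\le q\le q_1$. It follows that $\Delta_t\le\nu^{-1}(4\eps_1+\Delta)q_t$. By Gronwall's lemma, $4\eps_1+\Delta\le4\eps_1e^{2/\nu}=\eps\nu$. Therefore
\begin{equation}\label{close}
|Q_t-q_t|\le\eps q_t,\qquad|Q-q|\le\eps q,\qquad\hat J\ge\nu I/2 .
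\end{equation}
With \eqref{A}, this proves (P2). In particular $H_t\ge0$ for $y\ge y_0$. Lemmas~\ref{osc}(a) and \ref{tail} now give (P3).

4. Conclusion. By Proposition~\ref{rate}, $T_1\le C_0$ and \eqref{apriori} holds. Suppose that $T_1<T$. Then all the estimates above hold at $T_1$ by continuity. For $y\le y_0$ we have $|\Phi|,|Q|\le1/2$ by \eqref{outer}. For $y\ge y_0$ we have $H\le M-1$ by \eqref{apriori}, and $0\le Q\le(1+\eps)q_1<2$ by \eqref{close}. Since $T_1$ is maximal, we must have $\max_{y\ge y_0}q(y,T_1)=q_1$. As $q(y_0,T_1)\le1$ and $q\to0$ for $y\to\infty$, the maximum is attained at an interior point, where $q_y=0$.

On the other hand, $J^2/k=J^2G(H)/E\le C_0^2G(H)$ by \eqref{apriori}. When $H\le-B'$, this is at most $C_0^2A\lambda^{-b}\le\eps$ for large $\lambda$. At time $0$ we have $J^2/k\le As^2\le\eps$ for small $\mu$. So Lemma~\ref{osc}(b) gives $q_y>0$, a contradiction.

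Thus $T_1=T$. Property (P4) follows from \eqref{wform}, \eqref{outer} and \eqref{close} when $\mu$ is small, and Proposition~\ref{rate} completes the proof.
\end{proof}

On the boundary, \eqref{wform} reads $w=I_\infty\,\partial_{x_1}\rho_\lambda+e$. So for small $\mu$, the positive and negative parts of the vorticity both grow like $\tau^{-1}$.

\section{Self-similar blow up}\label{self}

Let $R$ be as in Theorem~\ref{thC}. Put $f=R/a$, $\theta=0$ for the simplified forcing, and $f=R'$, $\theta=1/2$ for the true one. In this section $G=\cS[f]$. By \eqref{ker}, $G(h)=e^h\tilde G(e^h)$, where
\[
\tilde G(z)=\int_0^\infty\frac{2af(a)}{a^4+z^2}\,da
\]
is real analytic on $\R$. In both cases $\tilde G(0)$ is a positive multiple of $\int Ra^{-4}\,da$. Let $h_0\le\infty$ be the first zero of $G$, so that $G>0$ on $(-\infty,h_0)$. For $r=R(a)$ and $w=f(a)J(y,t)$, the equations become
\begin{equation}\label{red}
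Q_t=G(H)J,\qquad J_t=(1-\theta Q)E,
\end{equation}
with $\Phi_t\to0$ as $y\to-\infty$. We set $\zeta=e^\xi=\eta/\tau^4$ and look for $H=h(\xi)$, $J=j(\xi)/\tau$. Then $Q=1-h'$, $\Phi_t=4h'/\tau$, and \eqref{red} reads
\begin{equation}\label{ode}
4h''=-G(h)j,\qquad4j'+j=(1-\theta+\theta h')e^{(h-\xi)/2}.
\end{equation}

\begin{lemma}\label{profile}
System \eqref{ode} has a solution on $\R$ with $h'>0$, $j>0$ and the following properties. The functions $\varphi=h-\xi$ and $j$ are smooth functions of $\zeta\in[0,\infty)$. The functions $\hat h=h$ and $\hat\jmath=e^{\xi/4}j$ are smooth functions of $\sigma=e^{-\xi/4}\in[0,\infty)$, and $\hat h_\sigma(0)<0$.
\end{lemma}

\begin{proof}
We shoot in the parameter $c=\varphi(0)\in\R$. Solutions that are regular at $\zeta=0$ are given by
\[
\varphi_\zeta(\zeta)=-\frac14\int_0^1\big[e^\varphi\tilde G(\zeta e^\varphi)j\big](p\zeta)\,dp,\qquad
j(\zeta)=\frac14\int_0^1p^{-3/4}\big[(1+\theta\zeta\varphi_\zeta)e^{\varphi/2}\big](p\zeta)\,dp .
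\]
After substituting $j$ and $\varphi=c+\int_0^\zeta\varphi_\zeta$, the first equation is a contraction for $\varphi_\zeta$ on a ball of bounded holomorphic functions in a small disc. So there is a local solution, depending continuously on $c$. We continue it with $G$ replaced by the Lipschitz function $G_+=G\mathbf 1_{h<h_0}$. As long as $h'>0$, the solution exists, $h'\le1$ is non-increasing, and
\begin{equation}\label{energy}
\tfrac12e^{(h-\xi)/2}\le j\le e^{c/2},\qquad2(1-h'^2)=\int_{-\infty}^hG_+\,j\,dh .
\end{equation}

Let $\mathcal A$ be the set of $c$ for which $h'$ vanishes at a finite $\xi$. At the first such point $h<h_0$, since otherwise $h$ would be constant by uniqueness. So $h''<0$ there, and $\mathcal A$ is open. Let $\mathcal B$ be the set of $c$ for which $\inf h'>0$. By \eqref{energy}, $c\in\mathcal B$ if and only if $2h'^2>e^{c/2}\int_h^\infty G_+$ at some point before $h'$ vanishes. Hence $\mathcal B$ is open, and it contains all sufficiently negative $c$.

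We claim that all large $c$ belong to $\mathcal A$. Suppose $h'>0$ on $\R$, so that $0<Q<1$. Choose $h_1<h_0$ with $G'/G\ge9/10$ on $(-\infty,h_1]$. We have $Q'=Gj/4$ and $j'\ge-j/4$. So while $h\le h_1$, we have $Q''\ge(\frac9{10}(1-Q)-\frac14)Q'$, and integration from $-\infty$ gives $Q'\ge Q/5$. Thus $h$ reaches $h_1$, and until then $h-\xi=c-\int_{-\infty}^\xi Q\ge c-5$. Now \eqref{energy} gives $e^{(c-5)/2}\int_{-\infty}^{h_1}G\le4$. This bounds $c$ and proves the claim.

Since $\R$ is connected, there is $c\notin\mathcal A\cup\mathcal B$. For this $c$ we have $h'>0$ and $h'\to0$. Then $h<h_0$ everywhere, since otherwise $h'$ would eventually be constant. So $(h,j)$ solves \eqref{ode}. As $h=o(\xi)$ for $\xi\to\infty$, the second equation shows that $e^{\xi/4}j$ increases to a finite positive limit. The first then gives $h'=O(e^{-\xi/4})$, so $h$ has a finite limit $h_*\le h_0$. In the variable $\sigma$,
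\begin{equation}\label{sig}
(\sigma\hat h_\sigma)_\sigma=-4G(\hat h)\hat\jmath,\qquad\hat\jmath_\sigma=-\big(1-\theta-\tfrac\theta4\sigma\hat h_\sigma\big)e^{\hat h/2}.
\end{equation}
Thus $\hat h_\sigma(\sigma)=-4\int_0^1[G(\hat h)\hat\jmath](p\sigma)\,dp$, and smoothness up to $\sigma=0$ follows by induction. If $G(h_*)=0$, this formula and Gronwall's lemma would make $\hat h$ constant. So $G(h_*)>0$ and $\hat h_\sigma(0)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
1. The self-similar solution. Lemma~\ref{profile} gives the solution
\[
\Phi^*=\varphi(\zeta)-4\log\tau=y+\hat h(\tau e^{y/4}),\qquad J^*=j/\tau=e^{y/4}\hat\jmath(\tau e^{y/4})
\]
of \eqref{red}. It is smooth on $\{\eta\ge0,\tau\ge0\}\setminus\{(0,0)\}$, and it has $\Omega(0,t)=2/\tau$. The profiles are $\bar\rho=R(a)$ and $\bar\omega=f(a)j$, where $a=X_1e^{\varphi/2}$ and $\zeta=X_1X_2$. On their support, $|X|\asymp(1+\zeta)^{1/2}$ and $j\asymp(1+\zeta)^{-1/4}$. This gives the decay of $\bar\omega$.

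We now make the support compact. In both constructions below, the initial boundary density is a dilate of $R$. The symmetry $(\omega,\rho)\mapsto(\kappa\omega,\rho)(\kappa^2x,\kappa t)$ then turns it into $R$ without changing the limiting profiles.

2. The simplified forcing. Let $m(y)$ be smooth and non-decreasing, with $m=e^{y/4}$ for $y\ge0$ and $m=0$ for $y\le-1$. Set
\[
H=\hat h(\tau m),\qquad w=4m'\hat\jmath(\tau m)R(a)/a,\qquad r=4mm'e^{-y/2}R(a).
\]
By \eqref{sig}, $H_{yt}=4m'G(H)\hat\jmath=\cS[w](H)$ and $w_t=4mm'e^{H/2}R/a=Er/a$. Also $\Phi_t=0$ for $y\le-1$. So this is a smooth, non-negative, compactly supported solution, and it agrees with the self-similar one for $\eta\le1$.

3. The true forcing, outer part. We solve backward from the singular time, in the spirit of Merle \cite{M}. Let $N$ be a large integer. The derivatives of $1/\cosh$ are linearly independent. So there are $\psi_0,\dots,\psi_N\in C_c^\infty(0,\infty)$ with $\cS[\psi_m]^{(i)}(h_*)=\delta_{im}$ for $0\le i,m\le N$. On $\{\eta\ge1\}$, solve \eqref{Phi}, \eqref{w} for $t$ near $T$ with $r=R(a)\chi(\eta/2)$ and
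\[
H|_{t=T}=h_*,\qquad w|_{t=T}=f(a)J^*(\eta,T)\chi(\eta/2)+\sum_{m=0}^Nc_m\psi_m(a)\beta_m(\eta).
\]
Here the $\beta_m\ge0$ are nonzero smooth functions supported in $(2,3)$. Differentiate \eqref{Phi} $m$ times in $t$, using \eqref{w}. The final vorticity enters only through $\cS[w|_{t=T}]^{(i)}(h_*)$ with $i\le m$. By induction,
\[
\partial_t^{m+1}\Phi(\eta,T)=c_m\int_\eta^\infty\beta_m(\eta')\,\Phi_t(\eta',T)^m\,\frac{d\eta'}{\eta'}+P_m(\eta),
\]
where $P_m$ is smooth and does not depend on $c_i,\beta_i$ with $i\ge m$. Choose $c_0$ so that $\Phi_t(2,T)=\Phi_t^*(2,T)$. This number is positive because $\hat h_\sigma(0)<0$. Take $\beta_1,\dots,\beta_N$ supported where $\Phi_t(\cdot,T)>0$. We can then choose $c_1,\dots,c_N$ in turn so that
\[
g(t):=\Phi(2,t)-\Phi^*(2,t)=O(\tau^{N+2}).
\]

4. The true forcing, inner part. For $0\le\eta\le2$ and $0<\tau\le\tau_0\le1$, we look for a solution of \eqref{red} in the form
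\[
\Phi=\Phi^*+v,\qquad v=g-\int_\eta^2U\,d\eta',\qquad J=J^*+V .
\]
In the variable $\eta$, system \eqref{red} is
\begin{equation}\label{eta}
\Phi_{\eta t}=-E^2\tilde G(\eta E^2)J,\qquad J_t=(1+\tfrac12\eta\Phi_\eta)E .
\end{equation}
Subtracting the equations for $(\Phi^*,J^*)$ gives a system $(U_t,V_t)=(\mathcal N_1,\mathcal N_2)$. We integrate it from $\tau=0$ with zero data.

Let $\ell=(\eta+\tau^4)^{1/4}$. For functions with $n$ continuous derivatives in $\eta$, put
\[
[\psi]_p=\max_{i\le n}\ \sup\ \tau^{-N}\ell^{p+4i}|\partial_\eta^i\psi| .
\]
We work in the ball $[U]_5+[V]_2\le1$, and take $\tau_0=\tau_0(N)$ so small that the outer solution exists and $[g]_1\le1$. Since $\int_\eta^\infty\ell^{-5}d\eta'=4/\ell$, we have $[v-g]_1\le4[U]_5$. So $v$, $\eta U$, $\ell V$ and their derivatives $\ell^{4i}\partial_\eta^i$, $i\le n$, are $O(\tau^N/\ell)$. In particular they are bounded.

The functions $E^*$, $J^*$, $\eta\Phi^*_\eta$ and $\eta(E^*)^2$ are homogeneous of degrees $-2,-1,0,0$ under $(\eta,\tau)\mapsto(\kappa^4\eta,\kappa\tau)$, and smooth away from $(0,0)$. The $i$-th $\eta$-derivative of such a function of degree $d$ is $O(\ell^{d-4i})$. The right hand sides of \eqref{eta} have degrees $-5$ and $-2$. The product and chain rules therefore give $[\mathcal N_1]_6+[\mathcal N_2]_3\le C_n$ on the ball. They also show that $(\mathcal N_1,\mathcal N_2)$ is $C_n$-Lipschitz in these norms. The constant $C_n$ is independent of $N$.

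Since $\tau/\ell\le1$ is non-decreasing in $\tau$,
\[
\int_0^\tau\tau'^N\ell(\eta,\tau')^{-p-1}\,d\tau'\le\frac{\tau^N\ell^{-p}}{N-p}\qquad(0\le p<N).
\]
Only $p\le4n+5$ occurs. So for large $N$ the integrated system is a contraction of the ball, and it has a fixed point.

On $1\le\eta\le2$, the inner and outer solutions solve the same Banach space ODE, with the same prescribed $\Phi_t(2,t)$ and the same data at $t=T$. Hence they coincide there. Together they form a solution on $[T-\tau_0,T)$ with $\omega\in K_n$ and $0\le\rho\in K_{n+1}$, and we take $T-\tau_0$ as the initial time. As functions of $\zeta$, both $v$ and $\tau V$ are $O(\tau^{N-1})$ in $C^n_{loc}[0,\infty)$. Moreover, $v_t(0,t)=g'-\int_0^2\mathcal N_1\,d\eta=O(\tau^{N-2})$. This gives the stated limits.
\end{proof}

\end{document}
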